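\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ol}{\overline}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The twistor theorem for l-hypercomplex manifolds]{A short proof of the twistor theorem for l-hypercomplex manifolds}
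\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bielawski and Schwachh\"ofer which produces strongly integrable l-hypercomplex manifolds from curves in a complex manifold over $T\oP^1$. Both the structure and its integrability come from differentiating local equations of the curves. We also determine the exact sense in which the twistor space is recovered.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

In their study of the Euclidean limit of hyperbolic monopoles, Bielawski and Schwachh\"ofer \cite{BS2} found that each complex structure on a moduli space of Euclidean monopoles comes with an endomorphism anticommuting with it. They called this geometry {\em l-hypercomplex}, and derived it from a general twistor theorem \cite[Theorem 4.6]{BS2}. One starts with a complex manifold $Z$ which has a real structure and a compatible map to $T\oP^1$. One considers compact curves in $Z$ which embed into $T\oP^1$ as divisors, and whose normal bundle $N$ satisfies $H^\ast(N(-2))=0$. The theorem says that these curves form a manifold, that its real part $M$ has a strongly integrable l-hypercomplex structure, and that the twistor space of $M$ is the part of $Z$ swept out by the real curves.

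Our aim is to prove this directly from the local equations $f(m,z)=0$ of the curves, where $m$ labels the curve and $z\in Z$. The derivative of $f$ along $M$ is surjective. Hence the incidence space is smooth and maps submersively to $Z$, however singular the individual curves are. The identity $df=0$ then shows that the distribution which defines strong integrability is the common kernel of the differentials of holomorphic coordinates on $Z$, so that it is involutive. We need no classification of linear structures by sheaves, no matrix normal forms and no Hilbert schemes of points. Singular and nonreduced curves require no separate treatment.

The result is Theorem \ref{main}. Its hypotheses are those of \cite{BS2}, but two points of the original formulation call for care. The definition of strong integrability has to be interpreted (Remark \ref{readings}), and we verify it under each of three readings. Secondly, the twistor space is the leaf space of a foliation. We show that it is locally biholomorphic to the swept-out subset of $Z$, and equal to that subset when $M$ is replaced by a small ball. The equality need not hold globally, as an example in \S\ref{examples} shows.

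Several ingredients are due to others. In \cite{BS2} the theorem is justified by analogy with its pluricomplex counterpart \cite[Theorem 6.6]{BS1}, in a framework based on a correspondence between linear structures and sheaves. (A variant for deformations, \cite[Theorem 4.8]{BS2}, is not considered here.) The underlying hypercomplex structure was constructed by Nash \cite{Nash} for monopoles, and by Bielawski \cite[\S3]{Bi1} in general. We take from \cite{Bi1} the direct image of $N$ on $\oP^1$, and our proof that the complex structures are integrable is an infinitesimal version of the argument with flows given there. Another approach, which goes back to Atiyah and Hitchin \cite{AH}, uses transverse Hilbert schemes \cite{Bi2}. Multiplication by the fibre coordinate of $T\oP^1$ appears in \cite[\S4.3]{BS2} for distinct points, and on Hilbert schemes in \cite{LLD,Bi2}. Recovering a sheaf from this operator is the usual spectral correspondence \cite{BNR}. The lifting argument in \S\ref{families} is classical (cf.\ \cite{Har}) and is included for completeness. No result of \cite{BS1,BS2,Bi1,Bi2} is used in the proof.

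\section{L-hypercomplex structures}

We use coordinates $(\zeta,w)\mapsto w\frac{\partial}{\partial\zeta}$ on $T\oP^1$ and write $\pi:T\oP^1\to\oP^1$ for the projection. The real structure is $\sigma(\zeta,w)=(-1/\bar\zeta,-\bar w/\bar\zeta^2)$, and $\sigma$ also denotes the antipodal map of $\oP^1$. All line bundles $\sO(j)$ are pulled back from $\oP^1$. Near $\zeta=\infty$, formulae are to be read in the other standard chart. The notions in this section come from \cite[\S\S4.3--4.4]{BS2}.

\subsection{Linear structures\label{linear}}
Let $V$ be a real vector space of dimension $2n$. The space $\sJ(V)$ of complex structures on $V$ is an open subset of a Grassmannian, via the $i$-eigenspaces $V^{1,0}\subset V^\cx$. A tangent vector at $J$ is an endomorphism $A$ anticommuting with $J$. It induces a map $\tilde A:V^{1,0}\to V^\cx/V^{1,0}$, which is $2i$ times the corresponding tangent vector to the Grassmannian.

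A hypercomplex structure is viewed as the holomorphic map $K:\oP^1\to\sJ(V)$ which parameterises the unit imaginary quaternions. An {\em l-hypercomplex structure} is a holomorphic lift of such a $K$ to $T\sJ(V)$. Equivalently, it consists of $K$ and a holomorphic bundle map over $\oP^1$
$$\tilde A(\zeta):V^{1,0}_\zeta\longrightarrow V^\cx/V^{1,0}_\zeta.$$

The differential of $K$ identifies $T_\zeta\oP^1$ with the imaginary quaternions anticommuting with $K(\zeta)$. (One may rescale this identification by a fixed nonzero constant without affecting any argument below.) Thus every $x\in T_\zeta\oP^1$ gives a map $\sI(x):V^{1,0}_\zeta\to V^\cx/V^{1,0}_\zeta$. It is holomorphic in $x$, linear along the fibres of $\pi$, and invertible for $x\neq0$. The cokernel of $\tilde A-\sI$ on $T\oP^1$ is the {\em characteristic sheaf}, and its scheme-theoretic support is the {\em characteristic curve}.

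\subsection{Structures on manifolds}
On a manifold $M$ we require these data to vary smoothly, and each $K(\zeta)$ to be integrable. Let $Y\subset M\times T\oP^1$ be the set of pairs $(m,x)$ with $x$ on the characteristic curve of $T_mM$, and let $\nu:Y\to M$ and $p:Y\to T\oP^1$ be the projections. For $(m,x)\in Y$ and $\zeta=\pi(x)$, put
$$W_{m,x}=T^{1,0}_\zeta+\im\bigl(\tilde A(\zeta)-\sI(x)\bigr)\subset T^\cx_mM.$$

\begin{definition}\label{strong}
The structure is {\em strongly integrable} if $Y$ is a submanifold, $W$ is a vector bundle on $Y$, and
$$\sD=\{\xi\in T^\cx Y;\; d\nu(\xi)\in W,\enskip d\zeta(\xi)=dw(\xi)=0\}$$
is an involutive subbundle. Its {\em twistor space} is the leaf space of $\sD^\oR=\sD\cap\ol\sD$, the holomorphic functions being those annihilated by $\sD$.
\end{definition}

\begin{remark}\label{readings}
In \cite{BS2}, $Y$ is assumed to be smooth and $p$ to be a submersion, and the distribution is obtained by regarding $W$ as a subbundle of $T^\cx p^{-1}(x)$. This cannot be taken literally: since $W+\ol W=T^\cx M$, the space $W$ does not lie in the complexification of a proper real subspace. Definition \ref{strong} tests tangency to $p^{-1}(x)$ with the holomorphic differentials only. One may instead intersect $W$ with $T^\cx p^{-1}(x)$, or form $p^{-1}(x)$ in a complexification of $M$. Remark \ref{others} covers these two readings.
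\end{remark}

\section{Spaces of curves}

Let $Z$ be a complex manifold of dimension $r+1$, let $\rho:Z\to T\oP^1$ be holomorphic, and put $q=\pi\circ\rho$. We consider compact complex subspaces $S\subset Z$, with normal sheaf $N$, such that:
\begin{itemize}
\item[(i)] $\rho$ maps $S$ isomorphically onto a compact divisor of $\sO(2k)$, for some $k\geq1$;
\item[(ii)] $H^\ast(S,N(-2))=0$.
\end{itemize}
For $r=0$ such subspaces are rigid and there is no geometry to describe, so we take $r\geq1$.

\subsection{A single curve}
A compact divisor of $\sO(2k)$ is the zero scheme of a monic polynomial
$$P(\zeta,w)=w^k+a_1(\zeta)w^{k-1}+\dots+a_k(\zeta),\qquad a_j\in H^0(\oP^1,\sO(2j)).$$
Therefore (i) holds if and only if $q|_S$ is finite and
\begin{equation}\label{basis}
(1,w,\dots,w^{k-1}):\ \bigoplus_{j=0}^{k-1}\sO(-2j)\longrightarrow q_\ast\sO_S
\end{equation}
is an isomorphism. Indeed, one implication is Weierstrass division by $P$. For the other, expressing $w^k$ in this basis gives a $P$ with $q_\ast\sO_S=\sO[w]/(P)$.

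Being isomorphic to a hypersurface, $S$ is a local complete intersection. This property does not depend on the embedding in a manifold \cite[Theorem 21.2]{Mat}, so the ideal $I_S\subset\sO_Z$ is locally generated by a regular sequence $f=(f_1,\dots,f_r)$. In particular, $N=(I_S/I_S^2)^\ast$ is locally free of rank $r$. The kernel of $df$ at $z\in S$ is the Zariski tangent space of $S$, on which $d\rho$ is injective by (i). Thus, for $u\in T^{1,0}_zZ$,
\begin{equation}\label{embed}
df(u)=0\enskip\text{and}\enskip d\rho(u)=0\quad\Longleftrightarrow\quad u=0.
\end{equation}

By \eqref{basis}, $q_\ast N$ is a vector bundle of rank $n=kr$ on $\oP^1$, and so it is a sum of line bundles $\sO(d)$. Direct image under a finite map preserves cohomology, and $H^\ast(\sO(d-2))=0$ only for $d=1$. Hence (ii) says that
\begin{equation}\label{split}
q_\ast N\simeq\cx^n\otimes\sO(1).
\end{equation}
In particular, $h^0(N)=2n$ and $H^1(N)=0$.

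\subsection{Families of curves\label{families}}
The Douady space $H_Z$ carries a subspace $\sS\subset H_Z\times Z$, flat and proper over $H_Z$, from which every flat and proper family of subspaces of $Z$ is obtained by a unique base change \cite{Dou}. We write $S_m$ for the fibre over $m$. Suppose that $S=S_m$ satisfies (i) and (ii).

We first check that $H_Z$ is smooth at $m$. The flat deformations of $S$ over a local Artinian $\cx$-algebra are, locally, exactly the subspaces defined by lifts of $f$. Indeed, such lifts generate the ideal of a flat deformation by Nakayama's lemma, while any lift of a regular sequence has a flat quotient \cite[Corollary to Theorem 22.5]{Mat}. Now let $R'\to R$ be a surjection of such algebras with one-dimensional kernel $\cx\epsilon$. A deformation over $R$ extends to $R'$ locally, by lifting its equations. Two lifts $f'$ and $f'+\epsilon g$ generate the same ideal precisely when $g|_S=0$, so the local extensions form a torsor under $N$. Since $H^1(N)=0$, there is a global extension. This is the infinitesimal criterion for smoothness.

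Again by flatness and Nakayama's lemma, $\sS$ is locally defined by $r$ holomorphic equations extending $f$, which we still denote by $f$. The case $R=\cx$ of the above argument gives the isomorphism
\begin{equation}\label{KS}
T_mH_Z\simeq H^0(S,N),\qquad v\longmapsto(\partial_vf)|_S,
\end{equation}
where $N$ is trivialised by the frame dual to $f_1,\dots,f_r$. We write $v(z)$ for the value of this section in the fibre $N_z\simeq\cx^r$.

Next we check that (i) and (ii) hold near $m$. The proper map $Q={\rm id}\times q:\sS\to H_Z\times\oP^1$ is finite over a neighbourhood of $\{m\}\times\oP^1$. There the powers of $w$ define a map $\bigoplus_{j<k}\sO(-2j)\to Q_\ast\sO_\sS$, which restricts to the isomorphism \eqref{basis} on $\{m\}\times\oP^1$. By Nakayama's lemma its cokernel vanishes near this line, and then so does its kernel, since the target is flat over $H_Z$. Thus (i) is an open condition. The normal sheaf $\sN$ of $\sS$ is then locally free, and the vector bundle
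$$\sE=Q_\ast\sN$$
restricts on each nearby line to the bundle $q_\ast N$ of the corresponding curve. Hence (ii) is open by semicontinuity of cohomology. We have shown:

\begin{proposition}\label{smooth}
The subspaces satisfying {\rm (i)} and {\rm (ii)} form an open subset of $H_Z$. Each of its connected components $\sC$ is a complex manifold of dimension $2kr$, with tangent spaces given by \eqref{KS}.\hfill$\Box$
\end{proposition}

\section{The geometry of real curves}

Let now $\tau$ be an antiholomorphic involution of $Z$ with $\rho\circ\tau=\sigma\circ\rho$. By the universal property, it acts antiholomorphically on $H_Z$, preserving $\sS$ and the conditions (i) and (ii). Suppose that $M=\sC^\tau$ is not empty. Then $\tau$ preserves $\sC$, and the pair $(\sC,M)$ is locally isomorphic to $(\cx^{2n},\oR^{2n})$. In particular, $T^\cx_mM=T_m\sC=H^0(S_m,N)$, with complex conjugation induced by $\tau$.

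\subsection{The hypercomplex structure}
Let $D_\zeta$ be the scheme-theoretic fibre of $q:S_m\to\oP^1$ over $\zeta$. Formula \eqref{KS}, followed by restriction to $D_\zeta$, is a holomorphic map of vector bundles on $\sC\times\oP^1$:
\begin{equation}\label{ev}
T_m\sC\longrightarrow\sE_{m,\zeta}=H^0(D_\zeta,N|_{D_\zeta}).
\end{equation}
We denote its kernel by $U_\zeta$. By \eqref{split}, $T_m\sC\simeq\cx^n\otimes\Lambda$, where $\Lambda=H^0(\oP^1,\sO(1))$, and \eqref{ev} is evaluation at $\zeta$. It is therefore surjective, and $U_\zeta=\cx^n\otimes\ell_\zeta$, where $\ell_\zeta\subset\Lambda$ is the line of forms vanishing at $\zeta$. The lines $\ell_\zeta$ and $\ell_{\sigma(\zeta)}$ are orthogonal for the standard Hermitian product on $\Lambda$.

For $m\in M$, $\tau$ exchanges $D_\zeta$ and $D_{\sigma(\zeta)}$, so that $\ol{U_\zeta}=U_{\sigma(\zeta)}$. Hence there is a complex structure $K(\zeta)$ on $T_mM$ with $T^{1,0}_\zeta=U_\zeta$ (this is the sign convention of \cite{BS1}). It equals $1\otimes j_\zeta$, where $j_\zeta$ is $i$ on $\ell_\zeta$ and $-i$ on $\ell_\zeta^\perp$. The $j_\zeta$ are exactly the elements of $\mathfrak{su}(2)$ with square $-1$, i.e.\ the unit imaginary quaternions. Thus $K$ is hypercomplex on each tangent space. Moreover, \eqref{ev} restricts to an isomorphism of real vector spaces
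\begin{equation}\label{real}
T_mM\simeq T^\cx_mM/T^{1,0}_\zeta\simeq H^0(D_\zeta,N|_{D_\zeta}).
\end{equation}

To see that $K(\zeta_0)$ is integrable, regard a local holomorphic vector field $X$ on $\sC$ as a vector field on $\sC\times Z$. By \eqref{KS}, $X$ is a section of $U_{\zeta_0}$ precisely when, in every local description of $\sS$, each $Xf_i$ lies in the ideal
$$(f_1,\dots,f_r,\zeta-\zeta_0).$$
Since $X\zeta=0$, this means that $X$ preserves the ideal. Derivations preserving an ideal are closed under the bracket. Hence $U_{\zeta_0}$ is involutive, and so is its restriction $T^{1,0}_{\zeta_0}$ to $M$.

\subsection{The characteristic sheaf}
Let $B(\zeta)$ be multiplication by the function $w$ on $H^0(D_\zeta,N|_{D_\zeta})$. Using \eqref{real}, we define
\begin{equation}\label{A}
\tilde A(\zeta)=B(\zeta)\circ\sI(\partial/\partial\zeta):\ T^{1,0}_\zeta\longrightarrow T^\cx_mM/T^{1,0}_\zeta.
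\end{equation}
A change of chart rescales $w$ and $\partial/\partial\zeta$ by inverse factors, so $\tilde A$ is defined on all of $\oP^1$. It is holomorphic in $\zeta$ and real-analytic in $m$, because $B$ is, in each chart, a holomorphic endomorphism of $\sE$. By \S\ref{linear}, $(K,\tilde A)$ is an l-hypercomplex structure on $M$.

Fix $m$ and put $\sF=\rho_\ast N$ and $E=\pi_\ast\sF=q_\ast N$. At $x=(\zeta,w)$ we have
$$\tilde A(\zeta)-\sI(x)=(B(\zeta)-w)\circ\sI(\partial/\partial\zeta),$$
and the last factor is invertible. The characteristic sheaf is therefore $\sG=\pi^\ast E/\im(B-w)$. The natural map $\pi^\ast\pi_\ast\sF\to\sF$ vanishes on $\im(B-w)$ and induces a map $\sG\to\sF$. Since $P(\zeta,B(\zeta))=0$, the polynomial $P(\zeta,w)$ annihilates $\sG$. Both sheaves thus live on the curve $\rho(S_m)$, which is finite over $\oP^1$, and on direct images our map is the isomorphism
$$\pi_\ast\sG=E[w]/(P,\,B-w)\simeq E.$$
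Hence $\sG\simeq\sF$. As $\sF$ is locally free of positive rank on $\rho(S_m)$, this curve is its scheme-theoretic support. Finally, $W_{m,x}$ is by definition the kernel of the map from $T_m^\cx M$ to the fibre of $\sG$ at $x$, and this map has become evaluation of sections of $\sF$. To summarise:

\begin{proposition}\label{structure}
Formula \eqref{A} makes $M$ an l-hypercomplex manifold. Its characteristic sheaf at $m$ is $\rho_\ast N$, its characteristic curve is $\rho(S_m)$, and $W_{m,\rho(z)}=\{v\in T^\cx_mM;\; v(z)=0\}$ for every $z\in S_m$.\hfill$\Box$
\end{proposition}

\subsection{Strong integrability}
Consider the incidence space
$$\hat Y=\{(m,z)\in M\times Z;\; z\in S_m\},$$
with its projection $e:\hat Y\to Z$. Locally it is given by $f(m,z)=0$. By \eqref{KS}, the derivative of $f$ along $M$ is
$$T_mM\longrightarrow N_z\simeq\cx^r,\qquad v\longmapsto v(z).$$
This map is surjective by \eqref{real}, since a section over the finite scheme $D_{q(z)}$ can take any value at $z$. By the implicit function theorem, $\hat Y$ is a manifold and $e$ is a submersion.

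Let $\xi\in T^\cx\hat Y$ be a vector at $(m,z)$. Write $v\in T_m^\cx M$ for its first component, and $u$ for the $(1,0)$-part of $de(\xi)$. Since $f$ is holomorphic, differentiating $f=0$ along $\xi$ gives
\begin{equation}\label{key}
v(z)+d_Zf(u)=0,
\end{equation}
where $d_Z$ is the differential along $Z$.

The map ${\rm id}\times\rho$ takes $\hat Y$ bijectively onto $Y$, by Proposition \ref{structure}, and it is proper, because $\hat Y$ is proper over $M$. It is also an immersion: if $\xi$ is real, with $v=0$ and $d\rho(u)=0$, then $u=0$ by \eqref{key} and \eqref{embed}, and so $\xi=0$. Hence $Y$ is a submanifold of $M\times T\oP^1$. We identify it with $\hat Y$, so that $p=\rho\circ e$. Being the kernel of the surjective bundle map $v\mapsto v(z)$, $W$ is a vector bundle on $Y$.

Now Proposition \ref{structure}, \eqref{key} and \eqref{embed} give, in turn,
\begin{align*}
\xi\in\sD&\iff v(z)=0\enskip\text{and}\enskip d\rho(u)=0\\
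&\iff d_Zf(u)=0\enskip\text{and}\enskip d\rho(u)=0\\
&\iff u=0.
\end{align*}
Thus $\sD$ is the common kernel of the forms $e^\ast dz_0,\dots,e^\ast dz_r$, where the $z_j$ are local holomorphic coordinates on $Z$. These forms are closed, and they are independent because $e$ is a submersion. Therefore $\sD$ is an involutive subbundle, and we have proved:

\begin{proposition}\label{integrable}
The l-hypercomplex structure of $M$ is strongly integrable. The map $e:Y\to Z$ is a submersion, $\sD=(de)^{-1}(T^{0,1}Z)$, and $\sD^\oR=\Ker de$.\hfill$\Box$
\end{proposition}

\begin{remark}\label{others}
The other two readings in Remark \ref{readings} follow at once. Intersecting $W$ with $T^\cx p^{-1}(x)$ gives the common kernel of the closed forms $e^\ast dz_j$, $d\bar\zeta$, $d\bar w$. These are independent wherever $p$ is a submersion, as is assumed in \cite{BS2}, so this distribution is an involutive subbundle as well.

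In the complexification $\sC$, the space $Y$ is replaced by $\sS|_\sC$. Since $v\mapsto v(z)$ is surjective on $T_m\sC$, this is a complex manifold which maps submersively to $Z$. The fibre over $z$ is $\{m\in\sC;\, z\in S_m\}$. It lies in the complexified $p^{-1}(\rho(z))$, and its tangent space is $W$, which is therefore involutive.

In both cases the intersection of the distribution with its conjugate along $Y$ is $\Ker de$, so the twistor space is the same.
\end{remark}

\subsection{The twistor space}
By Proposition \ref{integrable}, the set $Z_M=e(Y)=\bigcup_{m\in M}S_m$ is open in $Z$, and the leaves of $\sD^\oR$ are the connected components of the fibres of $e$. Local sections of $e$ provide charts on the leaf space, and the functions annihilated by $\sD$ are, locally, the pullbacks of holomorphic functions on $Z$. Hence $e$ induces a surjective local biholomorphism
$$\bar e:Y/\sD^\oR\longrightarrow Z_M.$$
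Under $\bar e$, the map induced by $p$ corresponds to $\rho$, the involution $(m,x)\mapsto(m,\sigma(x))$ to $\tau$, and the characteristic curve of $m$ to $S_m$. It is a biholomorphism exactly when the fibres of $e$ are connected.

The fibres are connected if $M$ is replaced by a small ball. To see this, take coordinates $y\in\oR^{2n}$ centred at $m\in M$, and let $z^0\in S_m$. Split $y=(y',y'')$ orthogonally, with $y'$ in the kernel of $\partial f/\partial y$ at $(0,z^0)$. On a neighbourhood $\{|y'|<\delta',\,|y''|<\delta''\}\times G$ of $(0,z^0)$, the manifold $Y$ is a graph $y''=g(y',z)$ with $g(0,z^0)=0$. The Hessian in $y'$ of
$$h(y',z)=|y'|^2+|g(y',z)|^2$$
is positive definite at $(0,z^0)$. After shrinking $\delta'$ and $G$, the function $h(\cdot,z)$ is convex for each $z\in G$. For $\varepsilon<\min(\delta',\delta'')$, the part of $e^{-1}(z)$ with $|y|<\varepsilon$ is then a graph over the convex set $\{h(\cdot,z)<\varepsilon^2\}$, and so it is connected or empty. Finitely many such sets $G$ cover $S_m$. By properness they cover every $S_y$ with $|y|<\varepsilon$, once $\varepsilon$ is small, and the claim follows.

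Together with Propositions \ref{smooth}, \ref{structure} and \ref{integrable}, this proves the twistor theorem.

\begin{theorem}\label{main}
Let $\rho:Z\to T\oP^1$ be a holomorphic map from a complex manifold, and let $\tau$ be an antiholomorphic involution of $Z$ covering $\sigma$. Let $\sC$ be a connected component of the set of points of $H_Z$ which satisfy {\rm (i)} and {\rm (ii)}. Then:
\begin{itemize}
\item[(a)] $\sC$ is open in $H_Z$ and smooth.
\item[(b)] $M=\sC^\tau$ carries a natural strongly integrable l-hypercomplex structure. Its characteristic curve at $S\in M$ is $\rho(S)$, and its characteristic sheaf is $\rho_\ast\sN_{S/Z}$.
\item[(c)] The twistor foliation of $M$, with its transverse complex structure, is the one defined by the submersion $e$ onto the open set $Z_M=\bigcup_{S\in M}S$. The twistor space maps onto $Z_M$ by a local biholomorphism compatible with $\rho$ and $\tau$, which is an isomorphism if and only if $e$ has connected fibres. Every point of $M$ has arbitrarily small neighbourhoods $M'$ whose twistor space is exactly $Z_{M'}$.\hfill$\Box$
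\end{itemize}
\end{theorem}

\subsection{Two examples\label{examples}}
Let $Z$ be the complement of the zero section in the line bundle on $T\oP^1$ with transition function $\exp(-2w/\zeta)$. The spectral curve of a Euclidean $SU(2)$-monopole lifts to a curve in $Z$ satisfying (i), and Nash \cite{Nash} proved that the lift satisfies (ii). The theorem then gives the strongly integrable structure on monopole moduli spaces described in \cite{BS2}. Formula \eqref{A} defines it everywhere, also where the points of $D_\zeta$ collide.

The second example shows that (c) cannot be improved to a global isomorphism. Let $\tilde Z$ be the total space of $\sO(1)\oplus\sO(1)$, with coordinates $(\zeta,a,b)$, and put
$$\tau(\zeta,a,b)=\bigl(-1/\bar\zeta,\ \bar b/\bar\zeta,\ -\bar a/\bar\zeta\bigr),\qquad \rho(\zeta,a,b)=\bigl(\zeta,\ i(b-\zeta a)\bigr).$$
Then $\rho$ is a submersion and $\rho\circ\tau=\sigma\circ\rho$. The real sections are $(a,b)=(\alpha+\beta\zeta,\,\bar\alpha\zeta-\bar\beta)$. They form an $\oR^4$, and exactly one of them passes through each point of $\tilde Z$.

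Let $\gamma$ be the translation by the nowhere vanishing, purely imaginary section $(i,i\zeta)$. It generates a free and proper action of $\oZ$, with $\rho\circ\gamma=\rho$ and $\tau\circ\gamma=\gamma^{-1}\circ\tau$. Hence $\rho$ and $\tau$ descend to $Z=\tilde Z/\oZ$. Every section of $Z\to\oP^1$ lifts to $\tilde Z$, so the curves with $k=1$ form the connected manifold $\sC=\cx^4/\oZ$, and all of them satisfy (i) and (ii). The above $\oR^4$ embeds as a connected component of $\sC^\tau$. For this component, $Y=\oR^4\times\oP^1\simeq\tilde Z$, the map $e$ is the covering $\tilde Z\to Z$, and the leaves are points. Its twistor space is therefore $\tilde Z$, an infinite cyclic cover of the set $Z$ swept out by its curves.

\end{document}
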